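\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp measurement times for dissipative time reversal in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the initial pressure in thermo- and photoacoustic
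tomography from measurements on a part of the wall of a perfectly reflecting
cavity. Nguyen and Kunyansky solved this problem by a Neumann series, and
proved its convergence for measurement times exceeding the geometric control
time. We show that half of this time suffices for convergence at a geometric
rate. Convergence itself requires no geometric condition: the series
converges in every $H^s$, $s<1$, as soon as the measurement time exceeds the
uniqueness time. In a strictly convex cavity it then converges in $H^1$, and
both thresholds are optimal. No assumption is made on the support of the
initial pressure.
\end{abstract}

\maketitle

\section{Introduction}

In thermo- and photoacoustic tomography (TAT and PAT) one seeks the initial
pressure $f$ of an acoustic wave, given the pressure recorded during a time
$T$ on a surface $\Gamma$. When the detectors reflect sound, the wave is
trapped in a cavity $\Omega$ whose boundary contains $\Gamma$ \cite{CAB,KHC}.
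Two times govern this problem. The first is $T_0$, the largest distance from
a point of the cavity to $\Gamma$. The data determine $f$ if $T>T_0$, and do
not if $T<T_0$. The second is the geometric control time $T_1$ of \cite{BLR},
after which every ray has met $\Gamma$; it may be infinite. Since the wave is
even in time, the natural threshold for stable recovery is $T_1/2$
\cite{SY}.

Several time reversal methods have been designed for a cavity
\cite{HK,AM,SY,NK}. The averaged time reversal of Stefanov and Yang
\cite{SY}, which develops the Neumann series approach of \cite{SU}, converges
geometrically for $T>T_1/2$. This was proved for full data, a strictly convex
cavity, and $f$ supported away from the walls. The dissipative time reversal
of Nguyen and Kunyansky \cite{NK} allows partial data, a general cavity and
any support, but its convergence was proved only for $T>T_1$. The authors of
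\cite{NK} observed numerically that about half of this time is enough, and
left the question open.

The closest later work is that of Chervova and Oksanen \cite{CO}. They use
the boundary condition of \cite{NK} in a different iteration, of the back and
forth type \cite{RTW,Haine}, for which the error operator is self-adjoint and
positive. Their domain is unbounded and $f$ is supported in a compact subset
of its interior. They prove convergence in the uniqueness time, and geometric
convergence when every ray through that subset reaches $\Gamma$
transversally, in one of its two directions, with no previous reflection.
For interior supports and strictly convex $\Gamma$, see also the Landweber
method in \cite{SY2} and the partial data Neumann series for attenuating
media in \cite{Pal}.

In the present paper we determine when the iteration of \cite{NK}, without
any modification, converges. It converges geometrically for $T>T_1/2$
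(Theorem~\ref{T:half}), and this threshold is optimal
(Theorem~\ref{T:sharp}). For $T>T_0$ it converges in $H^s$, $s<1$, in every
cavity and for every $\Gamma$ (Theorem~\ref{T:weak}). If the cavity is
strictly convex, the convergence holds in $H^1$ (Theorem~\ref{T:convex}). In
such a cavity, apart from the threshold times, the series converges exactly
when the inverse problem is uniquely solvable, and converges geometrically
exactly when the problem is stable. The results admit rays that glide along
the wall, and reflections from its unobserved part.

The last theorem is the most difficult one. The error operator is not known
to be self-adjoint, so the argument of \cite{Haine,CO} does not apply. Also,
the boundary values of $u_t$ need not be square integrable for a Neumann wave
$u$ of finite energy (see \cite{Tat98}). One has to exclude the possibility
that the error keeps its energy by moving to ever higher frequencies. We do
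this by estimating the flow of energy through a given frequency during one
iteration.

\section{Formulation of the problem and preliminaries}

\subsection{The direct problem and the Neumann series}

Let $\Omega\subset\mathbb{R}^d$, $d\geq2$, be a bounded connected domain with
smooth boundary and outward normal $\nu$. The speed of sound
$c\in C^\infty(\overline\Omega)$ is positive. We fix a nonzero function
$0\leq\lambda\in C^\infty(\pO)$ and put $\Gamma=\{\lambda>0\}$. The pressure
solves
\begin{equation}\label{E:direct}
\left\{
\begin{array}{l}
u_{tt}-c^2\Delta u=0\quad\text{in }\Omega\times\mathbb{R},\\[3pt]
\partial_\nu u=0\quad\text{on }\pO\times\mathbb{R},\\[3pt]
(u,u_t)|_{t=0}=\bff=(f,0),\quad f\in H^1(\Omega),
\end{array}\right.
\end{equation}
and the data are $g=\Lambda_T\bff=u|_{\Gamma\times[0,T]}$. The time reversal
operator of \cite{NK} is $Ag=(v,v_t)|_{t=0}$, where
\begin{equation}\label{E:reverse}
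\left\{
\begin{array}{l}
v_{tt}-c^2\Delta v=0\quad\text{in }\Omega\times(0,T),\\[3pt]
\partial_\nu v-\lambda v_t=-\lambda g_t\quad\text{on }\pO\times(0,T),\\[3pt]
(v,v_t)|_{t=T}=0.
\end{array}\right.
\end{equation}
By \cite[Proposition 3.3]{NK}, $v=u-U$, where $U$ is the finite energy
solution of the wave equation with $\partial_\nu U-\lambda U_t=0$ and
$(U,U_t)=(u,u_t)$ at $t=T$.

We work with complex valued functions and write
\[
(u,w)=\int_\Omega c^{-2}u\bar w\,dx,\quad
a(u,w)=\int_\Omega\nabla u\cdot\nabla\bar w\,dx,\quad
(u,w)_\partial=\int_{\pO}u\bar w\,dS.
\]
The norms of $L^2(\pO)$ and $L^2(\pO\times(0,T))$ are denoted by
$\|\cdot\|_\partial$ and $\|\cdot\|_T$. Let $\HH_0$ be the space of pairs
$X=(u_0,u_1)\in H^1(\Omega)\times L^2(\Omega)$, with $u_0$ taken modulo
constants and normalized by $\int_{\pO}u_0\,dS=0$. It is a Hilbert space with
the energy norm
\[
|X|^2=\langle X,X\rangle=a(u_0,u_0)+(u_1,u_1).
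\]
We also use $|\cdot|$ for the corresponding operator norm. By the Poincar\'e
inequality, the $H^1\times L^2$ norm satisfies
$|X|\leq\|X\|\leq C_P(\Omega)|X|$. Put
\[
R(u_0,u_1)=(u_0,-u_1),\qquad \Pi_1=\tfrac12(I+R),\qquad\HH_1=\Pi_1\HH_0 .
\]
We assume that $\bff\in\HH_1$. This is no restriction, since an additive
constant in $f$ can be read from $g(\cdot,0)=f|_\Gamma$.

The partial sums of the Neumann series of \cite{NK} are given by
\begin{equation}\label{E:iter}
\bfu^{(0)}=0,\qquad
\bfu^{(k+1)}=\bfu^{(k)}+\Pi_1A\big(g-\Lambda_T\bfu^{(k)}\big).
\end{equation}
Thus $\bff-\bfu^{(k)}=K^k\bff$, where $K=I-\Pi_1A\Lambda_T:\HH_1\to\HH_1$ is
the error operator.

\subsection{The two critical times}

Distances, geodesics and convexity refer to the metric $c^{-2}dx^2$ on
$\overline\Omega$. We put $T_0=\max_{x\in\overline\Omega}\dist(x,\Gamma)$.
The following is a consequence of Tataru's theorem \cite{Tat95}; see
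\cite[Theorem 3.16]{KKL}.

\begin{prop}\label{P:UC}
Let $w$ be a smooth solution of $w_{tt}=c^2\Delta w$ in
$\overline\Omega\times(-T,T)$, with $w=\partial_\nu w=0$ on
$\Gamma\times(-T,T)$. Then $w(x,t)=0$ whenever $\dist(x,\Gamma)+|t|<T$.
\end{prop}

Whenever generalized rays or $T_1$ are mentioned, we assume as in \cite{NK}
that geodesics have finite order of contact with $\pO$. Let
$T_1\in(0,\infty]$ be the infimum of the lengths $\ell$ such that every
generalized ray of length $\ell$ meets $\Gamma$ at a non-diffractive point.
Let $\delta(T)\leq1$ be the norm in $\HH_0$ of the map
$(w,w_t)|_{t=0}\mapsto(w,w_t)|_{t=T}$ for the problem
\begin{equation}\label{E:damped}
w_{tt}-c^2\Delta w=0\ \text{ in }\Omega,\qquad
\partial_\nu w+\lambda w_t=0\ \text{ on }\pO.
\end{equation}
We use the stabilization theorem of \cite[Section 5]{BLR}, in the form
recorded in \cite[Proposition 4.2]{NK}.

\begin{prop}\label{P:BLR}
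If $T>T_1$, then $\delta(T)<1$.
\end{prop}

A \emph{broken ray} is a ray made of finitely many geodesic segments that
meet $\pO$ transversally and obey the law of reflection. Near $\pO$ we use
normal coordinates $(r,z)\in[0,r_0)\times\pO$, where $r$ is the distance to
the boundary. In these coordinates the dual metric is $\xi^2+p(r,z,\eta)$.
The cavity is \emph{strictly convex} if the second fundamental form of $\pO$
is positive definite. Equivalently, for small $r_0$,
\begin{equation}\label{E:convex}
C^{-1}p\leq\partial_rp\leq Cp,\qquad0\leq r<r_0 .
\end{equation}
In this case there are no diffractive points, and a generalized ray of finite
length is either a broken ray or a geodesic of $\pO$.

\section{Properties of the dissipative problem}

For $X=(u_0,u_1)$ with $u_1\in H^1(\Omega)$ let $\gamma X=u_1|_{\pO}$. Define
$\cL_\lambda X=(u_1,c^2\Delta u_0)$ on the domain
$D(\cL_\lambda)\subset\HH_0$ consisting of pairs in $H^2\times H^1$ with
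$\partial_\nu u_0+\lambda u_1=0$ on $\pO$. For $X\in D(\cL_\lambda)$ and
$Y=(w_0,w_1)\in H^1\times H^1$, Green's formula gives
\begin{equation}\label{E:green}
\langle\cL_\lambda X,Y\rangle
=a(u_1,w_0)-a(u_0,w_1)-(\lambda\gamma X,\gamma Y)_\partial .
\end{equation}
Hence $\cL_\lambda$ is dissipative, and $I-\cL_\lambda$ is onto by the
Lax--Milgram lemma and elliptic regularity. The contraction semigroup
$S(t)=e^{t\cL_\lambda}$ solves (\ref{E:damped}), so that $\delta(t)=|S(t)|$.
The operator $\cL=\cL_0$ is skew-adjoint, and the unitary group
$G(t)=e^{t\cL}$ solves the Neumann problem. We have $R\cL=-\cL R$,
$RG(t)=G(-t)R$ and $\gamma R=-\gamma$. Moreover, by (\ref{E:green}),
\begin{equation}\label{E:green2}
\langle\cL_\lambda X,Y\rangle+\langle X,\cL Y\rangle
=-(\lambda\gamma X,\gamma Y)_\partial,\qquad
X\in D(\cL_\lambda),\ Y\in D(\cL).
\end{equation}

\begin{lemma}\label{L:semigroup}
The operator $RS(t)$ is self-adjoint. The map $X\mapsto y_X$,
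$y_X(t)=\sqrt\lambda\,\gamma S(t)X$, extends continuously from
$D(\cL_\lambda)$ to a map $\HH_0\to L^2(\pO\times(0,T))$. For $X\in\HH_0$,
$Y\in D(\cL)$ and $0\leq t\leq T$,
\begin{align}
|X|^2-|S(T)X|^2&=2\|y_X\|_T^2,\label{E:energy}\\
\langle X,Y\rangle-\langle S(t)X,G(t)Y\rangle
&=\int_0^t\big(y_X(s),\sqrt\lambda\,\gamma G(s)Y\big)_\partial\,ds.
\label{E:duhamel}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{E:green}), the form
$\langle\cL_\lambda X,RY\rangle=a(u_1,w_0)+a(u_0,w_1)
+(\lambda\gamma X,\gamma Y)_\partial$ is Hermitian on $D(\cL_\lambda)$.
Therefore $\langle S(s)X,RS(t-s)Y\rangle$ does not depend on $s\in[0,t]$,
which proves the first claim. For $X\in D(\cL_\lambda)$, the two identities
follow by differentiating $|S(t)X|^2$ and $\langle S(t)X,G(t)Y\rangle$ and
using (\ref{E:green}) and (\ref{E:green2}). The rest follows by density.
\end{proof}

\begin{lemma}\label{L:error}
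Let $\bff\in\HH_1$ and $X=G(-T)\bff$. Then $K\bff=\Pi_1S(T)X$,
\begin{equation}\label{E:loss}
\cD(\bff):=|\bff|^2-|K\bff|^2=2\|y_X\|_T^2+|(I-\Pi_1)S(T)X|^2,
\end{equation}
and, for all $Y\in D(\cL)$,
\begin{equation}\label{E:residual}
\langle(I-K)\bff,Y\rangle
=\int_0^T\big(\sqrt\lambda\,y_X(t),\gamma G(t-T)\Pi_1Y\big)_\partial\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $U(\cdot,T-t)$ solves (\ref{E:damped}) with initial data
$RG(T)\bff=X$. Hence $(U,U_t)|_{t=0}=RS(T)X$ and $K\bff=\Pi_1S(T)X$. Now
(\ref{E:loss}) follows from (\ref{E:energy}), and (\ref{E:residual}) is
(\ref{E:duhamel}) with $t=T$ and $G(-T)\Pi_1Y$ in place of $Y$.
\end{proof}

In particular, $\cD$ is a bounded nonnegative quadratic form, and
\begin{equation}\label{E:summable}
\sum_{n\geq0}\cD(K^n\bff)\leq|\bff|^2 .
\end{equation}

\section{Solution of the inverse problem}

\subsection{Geometric convergence in half of the control time}

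The evenness of $u$ in time is a standard tool in TAT/PAT \cite{SU,SY,CO}.
The error $U$ is not even, but the projector $\Pi_1$ has the same effect of
doubling the time.

\begin{theorem}\label{T:half}
For every $T>0$,
\[
|K|\leq\kappa(T):=\Big(\frac{\delta(T)^2+\delta(2T)}{2}\Big)^{1/2}.
\]
If $T>T_1/2$, then $\kappa(T)<1$, and the iterations (\ref{E:iter}) satisfy
\[
\|\bff-\bfu^{(k)}\|\leq C_P(\Omega)\,\kappa(T)^k\,\|\bff\|,
\quad\text{for all }\bff\in\HH_1 .
\]
\end{theorem}

\begin{proof}
Let $X=G(-T)\bff$. Lemma~\ref{L:semigroup} gives $S(T)^*R=RS(T)$. Therefore
\[
|K\bff|^2=\tfrac12|S(T)X|^2+\tfrac12\langle RS(T)X,S(T)X\rangle
=\tfrac12|S(T)X|^2+\tfrac12\langle RS(2T)X,X\rangle .
\]
Since $|X|=|\bff|$, the bound on $|K|$ follows. If $2T>T_1$, then
$\delta(2T)<1$ by Proposition~\ref{P:BLR}.
\end{proof}

\begin{remark}
Since $\delta(2T)\leq\delta(T)^2$, we have $\kappa(T)\leq\delta(T)$. Thus
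Theorem~\ref{T:half} contains the estimate of \cite[Theorem 4.10]{NK}.
\end{remark}

The next theorem shows that the time cannot be reduced further.

\begin{theorem}\label{T:sharp}
Assume either that some broken ray of length greater than $2T$ does not meet
$\Gamma$, or that $\Omega$ is strictly convex and $T<T_1/2$. Then $|K^k|=1$
for all $k$, and there is no constant $C$ such that
$|\bff|\leq C\|\sqrt\lambda\,g_t\|_T$ for all $\bff\in\HH_1\cap D(\cL)$.
\end{theorem}

The proof uses the classical Gaussian beams; see \cite{Ral} and
\cite[Chapter 2]{KKL}.

\begin{lemma}\label{L:beam}
Let $x(t)$, $|t|\leq T$, be a broken ray with $x(0),x(\pm T)\in\Omega$. Let
$x_j$ be its reflection points, and $\theta_j$ the angles that it makes there
with $\pO$. Then there are $\bff_n\in\HH_1\cap D(\cL)$ with $|\bff_n|=1$ and
\[
\limsup_{n\to\infty}\|\sqrt\lambda\,\partial_t\Lambda_T\bff_n\|_T^2
\leq2\sum_j\frac{c(x_j)\lambda(x_j)}{\sin\theta_j}.
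\]
\end{lemma}

\begin{proof}
The construction of reflected beams, carried out to a sufficiently high
order, gives smooth Neumann waves $w_n$ of energy one with the following
properties. Up to $o(1)$ in $H^2(\Omega\times(-T,T))$, $w_n$ is a sum of
Gaussian beams of frequency $n$, one for each segment of the ray. At $t=0$ it
is a single beam supported near $x(0)$, and $a(w_n,w_n)\to1/2$. At each
reflection, the boundary values of the incident beam $w^{\rm in}$ and of the
reflected beam agree to leading order.

The incident beam carries all the energy to the wall near $x_j$, so that
\[
1+o(1)=-2\re\iint\partial_\nu w^{\rm in}\,\overline{w^{\rm in}_t}\,dS\,dt
=\Big(\frac{2\sin\theta_j}{c(x_j)}+o(1)\Big)\iint|w_t^{\rm in}|^2\,dS\,dt .
\]
On the wall $\partial_tw_n=2w^{\rm in}_t+o(1)$ in $L^2$. Hence
$\int_{-T}^T\|\sqrt\lambda\,\partial_tw_n\|_\partial^2\,dt$ tends to the
right side of the asserted inequality. The solution of (\ref{E:direct}) with
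$f=w_n(\cdot,0)$ is $\frac12(w_n(\cdot,t)+w_n(\cdot,-t))$. Normalizing these
data proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:sharp}}]
Let $\bff\in\HH_1\cap D(\cL)$, $X=G(-T)\bff$ and
$y^0(t)=\sqrt\lambda\,\gamma G(t)X$. By (\ref{E:energy}) and
(\ref{E:duhamel}),
\[
|(I-K)\bff|^2\leq|G(T)X-S(T)X|^2
=2\re\int_0^T(y_X,y^0-y_X)_\partial\,dt
\leq\tfrac12\|y^0\|_T^2=\tfrac12\|\sqrt\lambda\,g_t\|_T^2 .
\]
It thus suffices to find broken rays for which the sum in Lemma~\ref{L:beam}
is arbitrarily small. Then $1$ belongs to the spectrum of the contraction
$K$, and both claims follow. A broken ray of length greater than $2T$
contains an arc of length $2T$ whose ends and midpoint lie in $\Omega$. If
the ray misses $\Gamma$, the sum is zero.

It remains to consider a strictly convex cavity and a geodesic of $\pO$, of
length $\ell>2T$, on which $\lambda=0$. In normal coordinates the rays solve
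\[
\dot r=\xi,\quad\dot\xi=-\tfrac12\partial_rp,\quad
\dot z=\tfrac12\partial_\eta p,\quad\dot\eta=-\tfrac12\partial_zp,
\qquad\xi^2+p=1,
\]
and $\xi$ changes sign at a reflection. Put $e=1-p(0,z,\eta)$. This function
is continuous along a broken ray. While $e$ is small, (\ref{E:convex}) shows
that it is comparable to $\xi^2+r$, and $|\dot e|\leq Cr\leq Ce$.

Start a ray at the initial point of the boundary geodesic, with the same
tangential direction and with $\xi=\varepsilon$. By Gronwall's inequality,
$e$ remains comparable to $\varepsilon^2$ on $[0,\ell]$. Hence
$r=O(\varepsilon^2)$, and $\sin\theta_j=\sqrt e$ is comparable to
$\varepsilon$. As $-\dot\xi$ is comparable to $1$, there are
$O(1/\varepsilon)$ reflections. The pair $(z,\eta)$ solves the geodesic
equations of $\pO$ up to $O(r)$, so it stays within $O(\varepsilon^2)$ of the
given geodesic. Both $\lambda$ and its gradient vanish on the latter, because
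$\lambda\geq0$. Therefore $\lambda(x_j)=O(\varepsilon^4)$, and the sum is
$O(\varepsilon^2)$.
\end{proof}

\subsection{Convergence without the geometric control condition}

Let $\cN$ be the closed subspace of those $\bff\in\HH_1$ for which
$\Lambda_T\bff$ does not depend on $t$, and let $\Pi_\cN$ be the orthogonal
projector onto $\cN$. Along with (\ref{E:iter}) we consider its relaxed
version
\begin{equation}\label{E:relax}
\bfu_\theta^{(0)}=0,\qquad\bfu_\theta^{(k+1)}=\bfu_\theta^{(k)}
+\theta\,\Pi_1A\big(g-\Lambda_T\bfu_\theta^{(k)}\big),\qquad0<\theta<1 .
\end{equation}

\begin{theorem}\label{T:weak}
Let $T>0$ and $\bff\in\HH_1$ be arbitrary.
\begin{itemize}
\item[1)] The iterations $\bfu^{(k)}$ converge to $\bff-\Pi_\cN\bff$ weakly
in $H^1(\Omega)$, and in the norm of $H^s(\Omega)$ for every $s<1$.
\item[2)] The iterations $\bfu_\theta^{(k)}$ converge to the same limit in
the norm $\|\cdot\|$.
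\item[3)] If $T>T_0$, then $\cN=\{0\}$, and the limit is $\bff$. If $T<T_0$,
then $\Lambda_T$ is not injective.
\end{itemize}
\end{theorem}

We first identify the fixed points of $K$.

\begin{lemma}\label{L:kernel}
We have $\cN=\{\bff:\cD(\bff)=0\}=\ker(I-K)$. The subspace $\cN^\perp$ is
invariant under $K$, and is the closure of the range of $I-K$.
\end{lemma}

\begin{proof}
Let $X=G(-T)\bff$, and let $u$ solve (\ref{E:direct}). Suppose that
$\cD(\bff)=0$. Then $y_X=0$, and $S(t)X=G(t)X$ on $[0,T]$ by
(\ref{E:duhamel}). The identity
$\int_0^ty_X\,ds=\sqrt\lambda\,\gamma\int_0^tS(s)X\,ds$ extends by continuity
from $D(\cL_\lambda)$ to $\HH_0$. It shows that $u(\cdot,t-T)=u(\cdot,-T)$ on
$\Gamma$. Since $u$ is even, $\bff\in\cN$.

Next, let $\bff\in\cN$ and
$X_\varepsilon(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}G(s)X\,ds\in D(\cL)$.
For $0\leq t\leq T-\varepsilon$ we have $\lambda\gamma X_\varepsilon(t)=0$.
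Hence $X_\varepsilon$ is a classical solution of
$X_\varepsilon'=\cL_\lambda X_\varepsilon$ on this interval, and
$X_\varepsilon(T-\varepsilon)=S(T-\varepsilon)X_\varepsilon(0)$. Letting
$\varepsilon\to0$ gives $S(T)X=\bff$, so $K\bff=\bff$. This in turn implies
$\cD(\bff)=0$.

The last two claims hold because a Hilbert space contraction and its adjoint
have the same fixed points.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:weak}}]
By Lemma~\ref{L:kernel}, in parts 1) and 2) we may assume that $\bff\perp\cN$
and show that the errors tend to zero.

1) By (\ref{E:summable}), $\cD(K^k\bff)\to0$. The form $\cD$ is weakly lower
semicontinuous, so every weak limit point of the bounded sequence $K^k\bff$
belongs to $\cN\cap\cN^\perp=\{0\}$. Thus $K^k\bff\to0$ weakly. The embedding
$H^1\subset H^s$ is compact for $s<1$.

2) We use the averaging argument that goes back to \cite{Kras}. The error of
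(\ref{E:relax}) is $K_\theta^k\bff$, where $K_\theta=(1-\theta)I+\theta K$.
For every $Y\in\HH_1$,
\[
|K_\theta Y|^2=(1-\theta)|Y|^2+\theta|KY|^2-\theta(1-\theta)|Y-KY|^2
\leq|Y|^2-\theta(1-\theta)|Y-KY|^2 .
\]
Hence $\sum_k|K_\theta^k(I-K)Y|^2<\infty$. Since $|K_\theta|\leq1$, the
powers $K_\theta^k$ tend strongly to zero on the closure of the range of
$I-K$.

3) Let $T>T_0$ and $\bff\in\cN$. Then $u_t=0$ on $\Gamma\times(-T,T)$.
Applying Proposition~\ref{P:UC} to mollifications of $u_t$ in time, we obtain
$u_t=0$ in $\Omega$ for $|t|<T-T_0$. Hence $\cL\bff=0$, and so $\bff=0$. If
$T<T_0$, then by finite speed of propagation $\Lambda_T(f,0)=0$ for every
$f\in C_0^\infty(\Omega)$ supported where $\dist(x,\Gamma)>T$.
\end{proof}

\subsection{Strictly convex cavities}

In a strictly convex cavity, no relaxation is needed for convergence in the
energy norm.

\begin{theorem}\label{T:convex}
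Let $\Omega$ be strictly convex. For every $T>0$ and $\bff\in\HH_1$, the
iterations (\ref{E:iter}) converge to $\bff-\Pi_\cN\bff$ in the norm
$\|\cdot\|$. Moreover:
\begin{itemize}
\item[1)] if $T<T_0$, the data do not determine $\bff$;
\item[2)] if $T_0<T<T_1/2$, then $\|\bff-\bfu^{(k)}\|\to0$ for every $\bff$,
although $|K^k|=1$ for all $k$;
\item[3)] if $T>T_1/2$, then
$\|\bff-\bfu^{(k)}\|\leq C_P(\Omega)\kappa(T)^k\|\bff\|$ with $\kappa(T)<1$.
\end{itemize}
\end{theorem}

For example, let $\Omega$ be the unit ball, $c=1$, and $\Gamma$ an
arbitrarily small cap. Then $T_1=\infty$, while $T_0<2$. The series converges
to $\bff$ in $H^1$ for all $T\geq2$.

The theorem rests on the following estimate, proved in Section~\ref{S:flux}.
It is a substitute for the inequality $|\bff-K\bff|^2\leq C\cD(\bff)$ that is
familiar from the theory of products of projections \cite{Hal}.

\begin{prop}\label{P:key}
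If $\Omega$ is strictly convex, there is a constant $C$ such that
\[
|\bff-K\bff|^2\leq C\sum_{n\geq0}\cD(K^n\bff),
\quad\text{for all }\bff\in\HH_1 .
\]
\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:convex}}]
Applying Proposition~\ref{P:key} to $K^k\bff$ and using (\ref{E:summable}),
we get
\[
|K^k(I-K)\bff|^2\leq C\sum_{n\geq k}\cD(K^n\bff)\to0 .
\]
Since $|K|\leq1$, Lemma~\ref{L:kernel} shows that $K^k\to\Pi_\cN$ strongly.
The remaining claims follow from Theorems~\ref{T:half}, \ref{T:sharp} and
\ref{T:weak}.
\end{proof}

\section{The flow of energy to high frequencies}\label{S:flux}

In this section $\Omega$ is strictly convex. Let $Z_r$ be the self-adjoint
operator in $L^2(\pO)$ with quadratic form $\int_{\pO}p(r,z,dw)\,dS$, and let
$Z=Z_0$. For a Lipschitz function $b$ on $\pO$,
\begin{equation}\label{E:comm}
\big\|[\,b,\mu^2(Z+\mu^2)^{-1}]\big\|\leq C/\mu,\qquad\mu\geq1 .
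\end{equation}
Indeed, the commutator equals $\mu^2(Z+\mu^2)^{-1}[Z,b](Z+\mu^2)^{-1}$, and
the form of $[Z,b]$ is bounded by
$C(\|du\|_\partial\|w\|_\partial+\|u\|_\partial\|dw\|_\partial)$. The
function $\sqrt\lambda$ is Lipschitz, since $\lambda$ is smooth and
nonnegative.

\subsection{An estimate for the Neumann-to-Dirichlet map}

For $\re\zeta\neq0$ and $q\in L^2(\pO)$, let $v\in H^1(\Omega)$ be the
solution of
\begin{equation}\label{E:ND}
\zeta^2(v,\psi)+a(v,\psi)=\zeta(q,\psi)_\partial,
\qquad\psi\in H^1(\Omega).
\end{equation}
That is, $c^2\Delta v=\zeta^2v$ and $\partial_\nu v=\zeta q$. Define
$F(\zeta)q=v|_{\pO}$. Taking $\psi=v$ gives
$\re\zeta\,[(v,v)+|\zeta|^{-2}a(v,v)]=\re(q,v)_\partial$. Together with the
trace inequality $\|v\|_\partial^2\leq C\|v\|_{L^2}\|v\|_{H^1}$, this yields,
for $|\re\zeta|\geq1$,
\begin{equation}\label{E:crude}
\|v\|_\partial\leq C\frac{|\zeta|}{|\re\zeta|}\|q\|_\partial,\qquad
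(v,v)+|\zeta|^{-2}a(v,v)\leq C|\zeta|\,\|q\|_\partial^2 .
\end{equation}

On a vertical line the first bound grows with $|\zeta|$. The next lemma
removes this growth by a factor that vanishes on the glancing set. Boundary
norms with weights of this kind were used in \cite{Tat98,BHT}, and
parametrices in the glancing region can be found in \cite{Vod}. We give a
direct proof by multipliers.

\begin{lemma}\label{L:ND}
There are $\sigma\geq1$ and $C$ such that
\[
\big\|(Z+\zeta^2)(Z+|\zeta|^2)^{-1}F(\zeta)\big\|\leq C,
\qquad\re\zeta=\pm\sigma .
\]
\end{lemma}

\begin{proof}
By (\ref{E:crude}), complex conjugation and $F(-\zeta)=-F(\zeta)$, it is
enough to take $\zeta=\sigma+i/h$ with $0<h\leq1/\sigma$. Let $q$ be smooth,
with $\|q\|_\partial=1$. In this proof, constants $C$ do not depend on
$\sigma,h,q$, while the bounds implied by $O(\cdot)$ may depend on $\sigma$.
By (\ref{E:crude}),
\begin{equation}\label{E:small}
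h\|v\|_\partial=O(1),\qquad
h\int_\Omega\big(|v|^2+|h\nabla v|^2\big)\,dx=O(1).
\end{equation}

\emph{Step 1: localization.} Choose $\chi\in C_0^\infty([0,r_0))$ with
$0\leq\chi\leq1$ and $\chi=1$ near $0$. Choose a smooth function $\rho$ on
$\overline\Omega$, positive in $\Omega$ and equal to $r$ on the support of
$\chi$. Put $\cI=(\rho v,v)$. Take the real part of (\ref{E:ND}) with
$\psi=\rho v$, and then its imaginary part with $\psi=(1-\chi^2)v$. Since
$h^2\zeta^2=-1+2i\sigma h+\sigma^2h^2$, we obtain
\begin{equation}\label{E:interior}
\int_\Omega\rho|h\nabla v|^2dx\leq\cI+O(1),\qquad
\sigma\big((1-\chi^2)v,v\big)\leq C\cI+O(1).
\end{equation}

Near $\pO$, write $c^{-2}dx=\varpi\,dr\,dS$. Conjugation by $\varpi^{1/2}$
transforms $-c^2\Delta$ into $-\partial_r^2+Z_r+V$, with a smooth function
$V$. We regard $\phi=\chi\varpi^{1/2}v$ as a function of $r$ with values in
$L^2(\pO)$. For the rest of the proof, primes denote $\partial_r$, integrals
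are over $0<r<r_0$, and $\|\cdot\|$ stands for $\|\cdot\|_\partial$. With
$P_r=h^2Z_r$,
\begin{equation}\label{E:phi}
-h^2\phi''+(P_r-1+2i\sigma h)\phi=h\psi_1,
\end{equation}
where
$\psi_1=-2\chi'h(\varpi^{1/2}v)'-h\chi''\varpi^{1/2}v-h(V+\sigma^2)\phi$. The
function $\rho$ is bounded below on the support of $\chi'$. Hence
(\ref{E:small}), (\ref{E:interior}) and the boundary condition give
\[
\int\big(\|\psi_1\|^2+\|\psi_1\|\|\phi\|\big)\leq C\cI+O(1),\qquad
\|h\phi'(0)\|+h\|\phi(0)\|=O(1).
\]

Define
\[
Q=(1+P_0)^{-1/2},\qquad M=(1-P_0)Q^2=2Q^2-1,\qquad w=Q\phi,\qquad
m=\|M\phi(0)\|.
\]
Our aim is to prove that $m=O(1)$. The operator $Q$ is a semiclassical
pseudodifferential operator of order $-1$ on $\pO$, and $P_r-P_0$ is $r$
times a semiclassical differential operator of order $2$. The standard
calculus (see \cite{Zw}) therefore gives
\begin{equation}\label{E:comm2}
\|[P_r,Q]\|+\|[P_r,M]\|\leq Chr .
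\end{equation}
Applying $Q$ to (\ref{E:phi}), we find
\begin{equation}\label{E:w}
(1-P_r)w=-h^2w''+2i\sigma hw-h\psi_2,\qquad
\int\|\psi_2\|^2\leq C\cI+O(1),
\end{equation}
where $\psi_2=Q\psi_1+h^{-1}[P_r,Q]\phi$. Let $B_r$ be operators that are
uniformly bounded on $L^2(\pO)$, together with $B_r'$. An integration by
parts in (\ref{E:w}) yields
\begin{equation}\label{E:B}
\int\big((1-P_r)w,B_rw\big)_\partial
=\int(hw',B_rhw')_\partial+O(1).
\end{equation}
Here the boundary term is $O(\|h\phi'(0)\|\,h\|\phi(0)\|)$. All the other
terms omitted carry a factor $h$ and are $O(1)$ by (\ref{E:small}).

\emph{Step 2: a weighted energy estimate.} Put $\cJ=\cI+\int\|hw'\|^2$. By
(\ref{E:convex}), $P_r-P_0\geq C^{-1}rP_0$. Thus (\ref{E:B}) with $B_r=1$
gives
\[
\int(M\phi,\phi)_\partial=\int\big((1-P_0)w,w\big)_\partial
\geq\int\|hw'\|^2+C^{-1}\int r(P_0w,w)_\partial-O(1).
\]
With $B_r=r$, it gives
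\[
\int r\|\phi\|^2=\int r\big((1+P_0)w,w\big)_\partial
\leq C\int\|hw'\|^2+C\int r(P_0w,w)_\partial+O(1).
\]
Since $\cI=(\rho(1-\chi^2)v,v)+\int r\|\phi\|^2$, it follows that
\[
\cJ\leq C\big((1-\chi^2)v,v\big)+C\int(M\phi,\phi)_\partial+O(1).
\]
Now pair (\ref{E:phi}) with $M\phi$, integrate in $r$, take the imaginary
part, and divide by $h$. By (\ref{E:comm2}),
\[
2\sigma\int(M\phi,\phi)_\partial
\leq\|h\phi'(0)\|\,m+C\int r\|\phi\|^2+\int\|\psi_1\|\|\phi\|
\leq C\cI+O(1+m).
\]
Combining this with (\ref{E:interior}), we get
$\cJ\leq C\sigma^{-1}\cJ+O(1+m)$. We fix $\sigma$ so large that
$C\sigma^{-1}\leq1/2$. Then
\begin{equation}\label{E:J}
\cJ=O(1+m).
\end{equation}

\emph{Step 3: a Rellich identity.} Let
$\Phi(r)=(Mhw',hw')_\partial+\re((1-P_r)w,Mw)_\partial$. Then
$\Phi(0)=m^2+O(1)$, and $\Phi$ vanishes near $r_0$. By (\ref{E:w}),
\[
\Phi'=\re\big(4i\sigma Mw-2M\psi_2+h^{-1}[M,P_r]w,\;hw'\big)_\partial
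-\re(Mw,P_r'w)_\partial .
\]
Both $\|Mw\|^2$ and $(Mw,P_r'w)_\partial$ have the form
$((1-P_0)w,B_rw)_\partial$, with $B_r=Q^2M$ and $B_r=Q^2P_r'$ respectively.
These operators have order zero, so that
\[
\big|((P_r-P_0)w,B_rw)_\partial\big|
\leq Cr\|Q^{-1}w\|\,\|Q^{-1}B_rw\|\leq Cr\|\phi\|^2 .
\]
By (\ref{E:B}), the integrals of both expressions are $O(1+\cJ)$. The
Cauchy--Schwarz inequality, (\ref{E:comm2}) and (\ref{E:w}) now show that
$\int\Phi'=O(1+\cJ)$. Hence $m^2=O(1+m)$ by (\ref{E:J}), and $m=O(1)$.

Finally, $\|[M,\varpi^{1/2}]\|\leq Ch$ by (\ref{E:comm}), and
$(Z+\zeta^2)(Z+|\zeta|^2)^{-1}=-M+O(h)$ in the operator norm. As
$h\|v\|_\partial=O(1)$, the lemma follows.
\end{proof}

\subsection{Waves generated by boundary sources}

For real $s$ with $|s|\geq1$, and for $\mu\geq1$, we define
\[
\beta_s=\gamma(s-\cL)^{-1},\qquad
\EE_\mu(X)=|\mu(\mu-\cL)^{-1}X|^2
=\langle\mu^2(\mu^2-\cL^2)^{-1}X,X\rangle .
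\]
The quantity $\EE_\mu(X)$ measures the energy of $X$ at frequencies below
$\mu$. It is invariant under $G(t)$ and $R$, is at most $|X|^2$, and tends to
$|X|^2$ as $\mu\to\infty$. For $Y=(s-\cL)^{-1}X$ we have $|Y|\leq|X|/|s|$ and
$|\cL Y|\leq|X|$. The trace inequality and the relations $R\cL=-\cL R$,
$\gamma R=-\gamma$ therefore give
\begin{equation}\label{E:beta}
\|\beta_sX\|_\partial\leq C|s|^{-1/2}|X|,\qquad\beta_sR=\beta_{-s}.
\end{equation}

Informally, $\beta_\mu X$ depends on the boundary values of the wave $G(t)X$
just after $t=0$, and $\beta_{-\mu}X$ on those just before. For the following
class of waves, the latter are controlled by the former.

\begin{defi}
Let $q\in L^2(\pO\times\mathbb{R})$ vanish for $|t|>2T$. We say that
$X\in\HH_0$ is generated by $q$ if
$\langle X,Y\rangle=\int(q(t),\gamma G(t)Y)_\partial\,dt$ for all
$Y\in D(\cL)$.
\end{defi}

\begin{lemma}\label{L:edge}
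Let $X$ be generated by $q$, and let $\mu\geq2\sigma$. Then
$\EE_\mu(X)\leq C\mu\|q\|_{L^2}^2$, and
\[
\mu\|\sqrt\lambda\,\beta_{-\mu}X\|_\partial^2\leq
C\Big(\mu\|\sqrt\lambda\,\beta_{\mu}X\|_\partial^2
+\mu\|\sqrt\lambda\,\beta_{2\mu}X\|_\partial^2
+\|q\|_{L^2}^2+\mu^{-2}|X|^2\Big).
\]
\end{lemma}

\begin{proof}
The first bound follows from (\ref{E:beta}) and the identity
\[
\langle\mu(\mu-\cL)^{-1}X,Y\rangle
=-\mu\int(q(t),\beta_{-\mu}G(t)Y)_\partial\,dt .
\]

For the second, let $H=1+3\mu^2(Z+\mu^2)^{-1}$ and
$\mathcal{R}=\beta_{-\mu}-3\beta_\mu+2H\beta_{2\mu}$. The coefficients are
chosen so that
\[
\Theta(\zeta):=\frac1{-\mu-\zeta}-\frac3{\mu-\zeta}+\frac{2H}{2\mu-\zeta}
=\frac{6\mu^2(Z+\mu^2)^{-1}(Z+\zeta^2)}
{(-\mu-\zeta)(\mu-\zeta)(2\mu-\zeta)} .
\]
This function is holomorphic and bounded in the strip
$|\re\zeta|\leq\sigma$. For $\zeta=\pm\sigma+i\tau$, the modulus of the
denominator is at least $C^{-1}(\mu+|\tau|)^3$, while
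$\|(Z+\mu^2)^{-1}(Z+|\zeta|^2)\|\leq C(\mu+|\tau|)^2/\mu^2$. By
Lemma~\ref{L:ND},
\begin{equation}\label{E:Theta}
\|\Theta(\zeta)F(\zeta)\|\leq\frac{C}{\mu+|\tau|}.
\end{equation}

Let $\varphi_k$ be orthonormal Neumann eigenfunctions,
$-c^2\Delta\varphi_k=\alpha_k^2\varphi_k$. The vectors $(0,\varphi_0)$ and
$2^{-1/2}(\varphi_k/(\pm i\alpha_k),\varphi_k)$, $k\geq1$, form an
orthonormal basis $\{e_j\}$ of $\HH_0$, with $\cL e_j=i\omega_je_j$. Writing
$\hat q(\zeta)=\int e^{-\zeta t}q(t)\,dt$, we have
$\langle X,e_j\rangle=(\hat q(i\omega_j),\gamma e_j)_\partial$. For
$0<\varepsilon\leq1$ we claim that
\begin{align*}
\mathcal{R}e^{\varepsilon\cL^2}X
&=\sum_je^{-\varepsilon\omega_j^2}\,
(\hat q(i\omega_j),\gamma e_j)_\partial\,\Theta(i\omega_j)\gamma e_j\\
&=\frac1{2\pi i}\int_{\mathcal{C}}e^{\varepsilon\zeta^2}\,
\Theta(\zeta)F(\zeta)\hat q(\zeta)\,d\zeta,
\end{align*}
where $\mathcal{C}$ is the positively oriented boundary of the strip. The
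first equality is the expansion in the basis $\{e_j\}$. For the second, apply
Cauchy's formula to each term and note that
\[
\sum_{|\omega_j|\leq N}
\frac{(\hat q,\gamma e_j)_\partial}{\zeta-i\omega_j}\,\gamma e_j
=\sum_{\alpha_k\leq N}
\frac{\zeta(\hat q,\varphi_k)_\partial}{\zeta^2+\alpha_k^2}\,
\varphi_k|_{\pO}.
\]
The right side is the trace of a partial sum of the eigenfunction expansion
of the solution of (\ref{E:ND}) with data $\hat q(\zeta)$. It converges to
$F(\zeta)\hat q(\zeta)$, and by (\ref{E:crude}) it is bounded by
$C|\zeta|^{3/2}\|\hat q(\zeta)\|_\partial$. The Gaussian factor allows us to
pass to the limit under the integral.

By (\ref{E:Theta}), the Cauchy--Schwarz inequality and Plancherel's theorem,
the integral is bounded by $C\mu^{-1/2}\|q\|_{L^2}$, uniformly in
$\varepsilon$. Hence $\|\mathcal{R}X\|_\partial\leq C\mu^{-1/2}\|q\|_{L^2}$.
It remains to multiply $\mathcal{R}X$ by $\sqrt\lambda$. We have
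$\|H\|\leq4$, and by (\ref{E:comm}) and (\ref{E:beta}),
$\|[\sqrt\lambda,H]\beta_{2\mu}X\|_\partial\leq C\mu^{-3/2}|X|$.
\end{proof}

\subsection{The energy balance at a given frequency}

The next lemma shows that the dissipative evolution changes $\EE_\mu$ only by
an amount comparable to the dissipated energy, apart from two terms at the
ends of the time interval.

\begin{lemma}\label{L:flux}
Let $X\in\HH_0$, $y=y_X$ and $b_s(t)=\sqrt\lambda\,\beta_sS(t)X$. For
$\mu\geq1$,
\begin{align}
|\EE_\mu(S(T)X)-\EE_\mu(X)|&\leq C\big(\|y\|_T^2
+\mu\|b_{-\mu}(0)\|_\partial^2+\mu\|b_\mu(T)\|_\partial^2\big),
\label{E:flux1}\\
\mu\|b_\mu(0)\|_\partial^2+\mu\|b_{-\mu}(T)\|_\partial^2
&\leq C\big(\|y\|_T^2+e^{-2\mu T}|X|^2\big).\label{E:flux2}
\end{align}
\end{lemma}

\begin{proof}
By density, we may assume that $X\in D(\cL_\lambda)$. Write $X(t)=S(t)X$ and
$s=\pm\mu$. Let $v$ solve (\ref{E:ND}) with $\zeta=s$ and
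$q=\sqrt\lambda\,y(t)$, and put $W(t)=(v/s,v)$. By (\ref{E:green}),
$\langle W,(s+\cL)Y\rangle=(q,\gamma Y)_\partial$ for all $Y\in D(\cL)$. Thus
(\ref{E:green2}) reads
$\langle X',Y\rangle=-\langle X,\cL Y\rangle-\langle W,(s+\cL)Y\rangle$, that
is,
\[
(s-\cL)^{-1}X'=s(s-\cL)^{-1}X-X-W .
\]
Applying $\sqrt\lambda\,\gamma$, we obtain
\[
b_s'=sb_s-y_s,\qquad y_s=\big(1+\sqrt\lambda\,F(s)\sqrt\lambda\big)y .
\]
Since $s$ is real, $\|y_s\|_T\leq C\|y\|_T$ by (\ref{E:crude}). The solutions
are
\begin{align*}
b_\mu(t)&=e^{-\mu(T-t)}b_\mu(T)+\int_t^Te^{-\mu(t'-t)}y_\mu(t')\,dt',\\
b_{-\mu}(t)&=e^{-\mu t}b_{-\mu}(0)-\int_0^te^{-\mu(t-t')}y_{-\mu}(t')\,dt'.
\end{align*}
The Cauchy--Schwarz inequality and (\ref{E:beta}) give (\ref{E:flux2}).
Young's inequality gives
\[
\mu\|b_\mu\|_T+\mu\|b_{-\mu}\|_T\leq C\big(\|y\|_T
+\sqrt\mu\,\|b_\mu(T)\|_\partial+\sqrt\mu\,\|b_{-\mu}(0)\|_\partial\big).
\]
Finally, take
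$Y=\mu^2(\mu^2-\cL^2)^{-1}X(t)
=\frac\mu2[(\mu-\cL)^{-1}-(-\mu-\cL)^{-1}]X(t)$ in (\ref{E:green2}). As
$\re\langle X(t),\cL Y\rangle=0$, we get
\[
\frac{d}{dt}\EE_\mu(X(t))=-\mu\re(y,b_\mu-b_{-\mu})_\partial,
\]
and (\ref{E:flux1}) follows by integration.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:key}}]
Put
\[
\cD_n=\cD(K^n\bff),\qquad\Sigma=\sum_{n\geq0}\cD_n,\qquad
\bfd_n=K^n\bff-K^{n+1}\bff .
\]
Then $K\bfd_n=\bfd_{n+1}$, $|\bfd_n|\leq2|\bff|$ and
$\cD(\bfd_n)\leq2\cD_n+2\cD_{n+1}$. Fix an integer $\mu\geq2\sigma$, and let
$\varepsilon_n=\cD_n+\cD_{n+1}+\mu^{-2}|\bff|^2$. The constants below do not
depend on $n$, $\mu$ or $\bff$.

Let $X=G(-T)\bfd_n$. We apply (\ref{E:residual}) to $K^n\bff$, and use the
identity $2\gamma G(t)\Pi_1=\gamma G(t)-\gamma G(-t)$. This shows that $X$ is
generated by a function $q$ supported in $0\leq t\leq2T$. By (\ref{E:loss}),
$\|q\|_{L^2}^2\leq C\cD_n$. Lemma~\ref{L:edge} therefore gives
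\begin{equation}\label{E:low}
\EE_\mu(\bfd_n)=\EE_\mu(X)\leq C\mu\cD_n .
\end{equation}

We now apply Lemma~\ref{L:flux} to $X$. By (\ref{E:loss}),
\begin{equation}\label{E:eps}
2\|y_X\|_T^2+|(I-\Pi_1)S(T)X|^2=\cD(\bfd_n)\leq2\varepsilon_n .
\end{equation}
Inequality (\ref{E:flux2}), used for $\mu$ and for $2\mu$, implies
\[
\mu\big(\|b_\mu(0)\|_\partial^2+\|b_{2\mu}(0)\|_\partial^2
+\|b_{-\mu}(T)\|_\partial^2\big)\leq C\varepsilon_n .
\]
By Lemma~\ref{L:edge}, $\mu\|b_{-\mu}(0)\|_\partial^2\leq C\varepsilon_n$ as
well. At the other end of the interval, (\ref{E:beta}) gives
\[
b_\mu(T)=\sqrt\lambda\,\beta_{-\mu}RS(T)X
=b_{-\mu}(T)-2\sqrt\lambda\,\beta_{-\mu}(I-\Pi_1)S(T)X,
\]
so $\mu\|b_\mu(T)\|_\partial^2\leq C\varepsilon_n$ by (\ref{E:beta}) and
(\ref{E:eps}). Since $\EE_\mu$ is invariant under $R$,
\[
\EE_\mu(S(T)X)=\EE_\mu(\bfd_{n+1})+\EE_\mu((I-\Pi_1)S(T)X)
\leq\EE_\mu(\bfd_{n+1})+2\varepsilon_n .
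\]
Substituting these bounds into (\ref{E:flux1}), we arrive at
\begin{equation}\label{E:step}
\EE_\mu(\bfd_n)\leq\EE_\mu(\bfd_{n+1})+C\varepsilon_n .
\end{equation}

There is an index $N<\mu$ with $\cD_N\leq\Sigma/\mu$. Summing (\ref{E:step})
over $n<N$ and using (\ref{E:low}) for $n=N$, we obtain
\[
\EE_\mu(\bfd_0)\leq C\mu\cD_N+C\sum_{n<N}\varepsilon_n
\leq C\Sigma+C\mu^{-1}|\bff|^2 .
\]
Letting $\mu\to\infty$ yields $|\bfd_0|^2\leq C\Sigma$.
\end{proof}

\begin{remark}
The series of \cite[Theorem 4.6]{NK}, which recovers a general pair
$(u_0,u_1)\in\HH_0$, has the error operator $RK_0R$, where $K_0=S(T)G(-T)$.
It converges to $(u_0,u_1)$ whenever $T>2T_0$: weakly in every cavity, and in
norm in a strictly convex one. Indeed, Lemmas~\ref{L:error} and
\ref{L:kernel} and the proof of Theorem~\ref{T:weak} apply to $K_0$, with $I$
in place of $\Pi_1$ and with data on $[-T,0]$. Proposition~\ref{P:UC} is then
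centered at the midpoint of this interval. In the last proof, only the bound
on $b_\mu(T)$ needs a change. Now $RS(T)X=R\bfd_{n+1}$ is generated by a
function of squared norm at most $C\cD_{n+1}$. Lemma~\ref{L:edge}, applied to
this vector, bounds $b_\mu(T)$ in terms of $b_{-\mu}(T)$ and $b_{-2\mu}(T)$,
which are controlled by (\ref{E:flux2}).
\end{remark}

\section{Conclusions}

The Neumann series of \cite{NK} needs only half of the geometric control time
to converge geometrically, and only the uniqueness time to converge. Both
statements hold for partial data and for an arbitrary initial pressure in
$H^1$. In a strictly convex cavity, neither time can be lowered, and the
convergence always takes place in the energy norm.

We have not removed the convexity assumption from the last statement. For a
general cavity and $T_0<T\leq T_1/2$, we proved convergence of the original
series in $H^s$, $s<1$, and convergence in $H^1$ only after the relaxation
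(\ref{E:relax}). The proof of Proposition~\ref{P:key} uses convexity only
through Lemma~\ref{L:ND}, which expresses the fact that a ray grazing the
wall cannot later hit it transversally. We also leave open the rate of
convergence for smooth $f$ in this range of times, and whether the
convergence is geometric at $T=T_1/2$.

\end{document}
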